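\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Non-contractible left cells]{Kazhdan--Lusztig left cells need not be
contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983 Lusztig posed the problem of showing that the union of the alcoves in a
left cell of an affine Weyl group is a contractible polyhedron, and that the
same holds for finite Weyl groups. We show that both statements are false,
already in type $A$. For every $n\geq 9$ the affine Weyl group of type
$\tilde A_{n-1}$ has a canonical left cell which is not simply connected. As
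$n$ grows, canonical left cells acquire homology in every degree, and their
Betti numbers become exponentially large. In the finite case we construct left
cells of $S_{4m}$, $m\geq 3$, with infinite fundamental group. The proofs use
only the known combinatorial descriptions of the cells and can be checked by
hand.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $W$ be an affine Weyl group. In \cite{KL}, Kazhdan and Lusztig used their
basis of the Hecke algebra to partition $W$ into left cells and two-sided
cells. The elements of $W$ can be identified with the closed alcoves of a
euclidean space in such a way that $w$ and $sw$ share a face of codimension one
for every simple reflection $s$. A left cell $\Gamma$ then gives rise to a
polyhedron
\[
|\Gamma|=\text{the union of the closed alcoves belonging to }\Gamma .
\]
For a finite Weyl group one defines $|\Gamma|$ in the same way, using the closed
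chambers of the Coxeter complex, which is a triangulated sphere.

The list of open problems which Lusztig wrote for the Katata conference of 1983
contains the following one (\cite{LKatata}, reproduced as problem (2) in the
comments on paper [56] in \cite{LComments}). It has three parts, which ask for
proofs of these statements.
\begin{itemize}
\item[(a)] Two alcoves of a two-sided cell lie in the same left cell if and only
if they are joined by a gallery inside the two-sided cell.
\item[(b)] For every left cell $\Gamma$, the polyhedron $|\Gamma|$ is
contractible.
\item[(c)] The analogues of (a) and (b) hold for finite Weyl groups.
\end{itemize}
Statement (a) is known as the conjecture on left-connectedness. Shi proved it in
affine type $A$ (\cite[Theorem 18.2.1]{Shi}), and for symmetric groups it
follows from the description of left cells by Knuth relations. Statement (b)
can be read off in rank two from Lusztig's pictures in \cite{LCells}. It also
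holds for the left cells in the lowest two-sided cell, which are convex by
\cite{ShiLowest}. We know of no earlier proof of (b) in general, and of no
counterexample, either for affine or for finite groups.

The purpose of this paper is to disprove (b) and its finite analogue. All our
examples are of type $A$, where (a) is true. They rest on two observations.

\begin{itemize}
\item A left cell can touch itself. Two of its alcoves may share a face although
no gallery in the cell joins them within the star of that face. Since the cell
is connected by galleries, such a contact can close up a loop.
\item The invariants which define the cells record that a certain pattern occurs
in a permutation, but they do not always record where. If a point of the
polyhedron can be perturbed so that the pattern appears at any one of $d+1$
separate places, then $d+1$ sheets of the cell meet at that point. This can
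produce homology in degree $d$.
\end{itemize}

\subsubsection*{Main results and plan of the paper}
In Section~\ref{Section2} we collect what we need about cells in type $A$, as
{\bf Fact 1} to {\bf Fact 4}, and give an elementary criterion for a space to
contain an essential sphere.

The two-sided cells of the affine symmetric group $\tilde S_n$, that is of the
affine Weyl group of type $\tilde A_{n-1}$, are indexed by the partitions $\la$
of $n$. Our labelling attaches $(1^n)$ to the identity. The dominant alcoves in
the two-sided cell with label $\la$ form a left cell $\Gamma_\la$, the
{\it canonical left cell} of Lusztig and Xi. In Section~\ref{Section3} we view
the points of $|\Gamma_\la|$ as configurations of $n$ points on a line and find
places where $|\Gamma_\la|$ touches itself. In Section~\ref{Section4} we
construct spheres through these places and obtain the following.

\begin{theorem}
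\label{main1}
Let $d\geq 1$ and $n\geq 4d+4$, and let $\Gamma$ be the canonical left cell of
$\tilde S_n$ attached to the partition $(n-2d-3,\,2d+1,\,1,\,1)$.
\begin{enumerate}
\item If $d=1$ and $n\geq 9$, then the fundamental group of $|\Gamma|$ surjects
onto $\mZ$.
\item If $n\geq 5d+8$, then $H_d(|\Gamma|,\mZ)$ has a free direct summand of rank
\[
\binom{n-4d-7}{d+1}.
\]
\end{enumerate}
\end{theorem}

Thus (b) fails in type $\tilde A_{n-1}$ for every $n\geq 9$, and there is no
degree in which the homology of all left cells vanishes. For $n\geq 6d+8$ the
rank above is at least $2^d$, so the largest Betti number of a left cell grows at
least exponentially with $n$.

In Section~\ref{Section5} we turn to finite groups. There we find left cells in
which some vertex has a disconnected link.

\begin{theorem}
\label{main2}
For every $m\geq 3$, the symmetric group $S_{4m}$ has at least
$\frac{1}{m-1}\binom{2m-4}{m-2}$ left cells $\Gamma$ such that the fundamental
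group of $|\Gamma|$ surjects onto $\mZ$. For $m=3$ one may take the set of
permutations in $S_{12}$ with recording tableau
\[
\begin{array}{cccccc}
1&3&5&7&9&11\\
2&4&8\\
6&10&12
\end{array}
\]
\end{theorem}

We do not claim that the ranks in these theorems are the smallest possible, and
our results say nothing new about (a). Section~\ref{Section6} discusses what
might remain of (b).

\subsubsection*{Notation:} For integers $a\leq b$ we write
$[a,b]=\{a,a+1,\ldots,b\}$. The identity permutation is denoted by $e$.

\section{Cells, polyhedra and spheres}
\label{Section2}

\subsection{The symmetric group}
We regard $w\in S_n$ as the word $w(1)w(2)\ldots w(n)$. Row insertion of this
word gives the insertion tableau $P(w)$ and the recording tableau $Q(w)$. By
Schensted's theorem \cite{Schensted}, the length of their first row is the
maximal length of an increasing subsequence of $w$, and their number of rows is
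the maximal length of a decreasing subsequence.

The vertices of the Coxeter complex of $S_n$ are the proper non-empty subsets of
$[1,n]$, and its simplices are the chains of such subsets. The chamber of $w$ is
the simplex with vertices
\[
w^{-1}([1,j]),\qquad 1\leq j\leq n-1 .
\]
The chambers of $w$ and $s_jw$ differ in exactly one vertex.

\begin{description}
\item[{\bf Fact 1}] (\cite{KL}, see also \cite{Ariki}) The left cells of $S_n$
are the fibres of the map $w\mapsto Q(w)$.
\item[{\bf Fact 2}] (\cite{Knuth}, applied to inverse permutations) Any two
permutations with the same recording tableau are joined by a sequence of
permutations with this recording tableau, in which consecutive terms differ by
left multiplication with a simple reflection.
\end{description}

\subsection{The affine symmetric group}
The group $\tilde S_n$ consists of the bijections $w:\mZ\rightarrow\mZ$ with
$w(i+n)=w(i)+n$ for all $i$ and $\sum_{i=1}^n(w(i)-i)=0$. Let
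$E=\mR^n/\mR(1,\ldots,1)$. A point $x\in E$ is {\it generic} if
$x_i-x_j\notin\mZ$ for all $i\neq j$, and the open alcoves are the connected
components of the set of generic points. The alcove of $w$ is the one which
contains
\[
\tfrac1n\big(w(1),\ldots,w(n)\big).
\]
This is a bijection between $\tilde S_n$ and the set of alcoves, under which $w$
and $sw$ are adjacent for every simple reflection $s$. We call $x\in E$
{\it dominant} if $x_1\leq\cdots\leq x_n$, and $w$ {\it dominant} if
$w(1)<\cdots<w(n)$.

For $k\geq 1$ let $c_k(w)$ be the maximal size of a set of integers, pairwise
incongruent modulo $n$, which is a union of $k$ subsets on each of which $w$ is
decreasing.

\begin{description}
\item[{\bf Fact 3}] (\cite{LTypeA}, \cite{Shi}) The sequence
\[
\sigma(w)=\big(c_1(w),\;c_2(w)-c_1(w),\;c_3(w)-c_2(w),\ldots\big)
\]
is a partition of $n$. Every partition occurs, and the fibres of $\sigma$ are
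the two-sided cells of $\tilde S_n$.
\item[{\bf Fact 4}] (\cite{LX}) For every partition $\la$ of $n$, the set
$\Gamma_\la$ of dominant elements $w$ with $\sigma(w)=\la$ is a single left
cell.
\end{description}

\subsection{A criterion for essential spheres}
For $d\geq1$ put
\[
\Sigma^d=\big\{t=(t_0,\ldots,t_{d+1})\in\mR^{d+2}\;\big|\;
\min_j t_j=0,\ \max_j t_j=1\big\}.
\]
Radial projection identifies $\Sigma^d$ with the boundary of the standard
$(d+1)$-simplex, so $\Sigma^d$ is a sphere of dimension $d$.

Let $X$ be a metric space, covered by non-empty closed subsets
$C_0,\ldots,C_{d+1}$ with $C_0\cap\cdots\cap C_{d+1}=\emptyset$. For $x\in X$ at
least one of the numbers $\dist(x,C_j)$ is zero and at least one is positive.
Hence we have a continuous map
\begin{equation}
\label{Phi}
\Phi:X\longrightarrow\Sigma^d,\qquad
\Phi(x)=\frac{\big(\dist(x,C_0),\ldots,\dist(x,C_{d+1})\big)}
{\max_j\dist(x,C_j)}.
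\end{equation}
The next lemma is the easy part of the usual argument with nerves of coverings
(see e.g. \cite{Bjorner}). It requires no information on the topology of the
sets $C_j$ or of their intersections.

\begin{lemma}
\label{criterion}
Let $f:\Sigma^d\rightarrow X$ be a continuous map such that $f(t)\in C_j$
whenever $t_j=0$. Then $\Phi\circ f$ is homotopic to the identity of $\Sigma^d$.
\end{lemma}

\begin{proof}
For $t\in\Sigma^d$ and $0\leq s\leq 1$, the vector $(1-s)t+s\,\Phi(f(t))$ is
non-zero and has non-negative entries. Its $j$-th entry vanishes if $t_j=0$.
Dividing it by its largest entry therefore gives a homotopy inside $\Sigma^d$.
\end{proof}

For $d=1$ the sets $\{t_j=0\}$ divide the circle $\Sigma^1$ into three arcs. In
this case the lemma says that a loop composed of three paths, one in each of
$C_0$, $C_1$, $C_2$, is mapped by $\Phi$ to a generator of
$\pi_1(\Sigma^1)\cong\mZ$.

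\section{Canonical cells and points on a line}
\label{Section3}

\subsection{Sparse sets and clusters}
Let $y\in E$ be dominant and generic. We think of $y_1<\cdots<y_n$ as points on
a line, up to translation. Call $S\subseteq[1,n]$ {\it sparse} for $y$ if
$|y_i-y_j|>1$ for all distinct $i,j\in S$, and a {\it cluster} for $y$ if
$|y_i-y_j|<1$ for all $i,j\in S$. Let $c_k(y)$ be the maximal size of a union of
$k$ sparse sets. These notions depend only on the alcove of $y$. The following
translation is well known (compare \cite{Shi}).

\begin{lemma}
\label{translation}
If $w$ is dominant and $y$ lies in the open alcove of $w$, then $c_k(w)=c_k(y)$
for all $k$.
\end{lemma}

\begin{proof}
We may take $y_i=w(i)/n$. It suffices to show that $S\subseteq[1,n]$ is sparse
if and only if it has a set of representatives modulo $n$ on which $w$ is
decreasing. If $S=\{i_0>i_1>\cdots>i_l\}$ is sparse, then $w$ is decreasing on
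$i_0<i_1+n<\cdots<i_l+ln$. Conversely, let $i,j\in[1,n]$ and $h\in\mZ$ satisfy
$i<j+hn$ and $w(i)>w(j+hn)$. The first inequality gives $h\geq0$, and $h=0$ is
excluded because $w$ is dominant. Hence $y_i-y_j>h\geq 1$.
\end{proof}

A union of $k$ sparse sets contains at most $k$ elements of any cluster. So for
pairwise disjoint clusters $B_1,\ldots,B_l$ we have
\begin{equation}
\label{bound}
n-c_k(y)\;\geq\;\sum_{p=1}^l\max\big(|B_p|-k,\,0\big).
\end{equation}
Equality holds if the $B_p$ cover $[1,n]$ and $|y_i-y_j|>1$ whenever $i$ and $j$
lie in different $B_p$. Indeed, in that case every set which meets each $B_p$ at
most once is sparse.

\subsection{The sheets}
For the rest of this section and for the next one we fix $d\geq1$ and
$n\geq 4d+4$, and put
\[
\Gamma=\Gamma_{(n-2d-3,\,2d+1,\,1,\,1)},\qquad X=|\Gamma|\subset E .
\]
By {\bf Fact 3}, {\bf Fact 4} and Lemma~\ref{translation}, the alcove of a
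dominant generic point $y$ belongs to $\Gamma$ if and only if
\begin{equation}
\label{cell}
n-c_1(y)=2d+3,\quad n-c_2(y)=2,\quad n-c_3(y)=1,\quad n-c_4(y)=0 .
\end{equation}
For $i\in[1,n-3]$ we define the {\it sheet} $A_i$ to be the union of those
closed alcoves of $\Gamma$ for which $[i,i+3]$ is a cluster. It is a closed
subset of $X$, and $x_{i+3}-x_i\leq 1$ for $x\in A_i$. We have
\begin{equation}
\label{cover}
X=A_1\cup\cdots\cup A_{n-3}.
\end{equation}
To see this, suppose that $y_{i+3}-y_i>1$ for all $i$. Then the three residue
classes modulo $3$ in $[1,n]$ are sparse, so $c_3(y)=n$ and \eqref{cell} fails.

Each sheet contains some explicit convex sets.

\begin{lemma}
\label{convex}
Divide $[1,n]$ into intervals, called blocks, such that one block is $[i,i+3]$,
exactly $2d$ blocks have two elements, and all other blocks have one element.
Let $K$ be the set of dominant $x\in E$ such that
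\begin{enumerate}
\item $x_b-x_a\leq1$ for every block $[a,b]$, and
\item $x_{p+1}-x_p\geq1$ whenever $p$ and $p+1$ lie in different blocks.
\end{enumerate}
Then $K$ is convex and $K\subseteq A_i$.
\end{lemma}

\begin{proof}
The set $K$ is an intersection of closed half-spaces bounded by walls of
alcoves, and it has non-empty interior. Hence it is convex and is a union of
closed alcoves. For a generic $y\in K$ the blocks are clusters, and equality
holds in \eqref{bound}. This gives exactly \eqref{cell}.
\end{proof}

\subsection{Where distant sheets meet}
Call a set $I\subseteq[1,n-3]$ {\it admissible} if it has $d+1$ elements and any
two of them differ by at least $5$. Put $\bar I=I\cup\{i+2\mid i\in I\}$. This
set has $2d+2$ elements, and
\begin{equation}
\label{twostep}
k\in\bar I\ \text{ and }\ k+2\in\bar I\quad\Longrightarrow\quad k\in I .
\end{equation}
Indeed, otherwise $k=i+2$ with $i\in I$, and one of $i+2$, $i+4$ would lie in
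$I$.

The next proposition is the main step. It says that the sheets indexed by an
admissible set can meet only far from all other sheets.

\begin{prop}[Isolation]
\label{isolation}
Let $I$ be admissible and $x\in\bigcap_{i\in I}A_i$.
\begin{enumerate}
\item We have $x_p=x_{p+1}$ for all $p\in\bar I$.
\item We have $x\notin A_k$ for all $k\notin I$.
\end{enumerate}
\end{prop}

\begin{proof}
Call an interval $[p,p+2]$ {\it short} if $x_{p+2}-x_p<1$. We begin with a remark
which will be used twice. Suppose that $x\in A_k$ and that neither $[k,k+2]$ nor
$[k+1,k+3]$ is short. Then
\[
x_{k+2}\;\geq\; x_k+1\;\geq\; x_{k+3}\;\geq\; x_{k+1}+1,
\]
and since $x$ is dominant this forces
\begin{equation}
\label{double}
x_k=x_{k+1}\quad\text{and}\quad x_{k+2}=x_{k+3}.
\end{equation}

A short interval $[p,p+2]$ must meet $[i,i+3]$ for every $i\in I$. For if it is
disjoint from $[i,i+3]$, choose a generic $y\in A_i$ so close to $x$ that
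$[p,p+2]$ is a cluster for $y$. Then $y$ has disjoint clusters of sizes $4$ and
$3$, and \eqref{bound} gives $n-c_2(y)\geq3$, contrary to \eqref{cell}.

Now $I$ has at least two elements, and they differ by at least $5$. So the only
interval which could be short is $[i+3,i+5]$, in the case $I=\{i,i+5\}$. In
particular, no short interval is contained in $[i,i+3]$ for an $i\in I$, and
\eqref{double} proves (1). The remaining possibility is now excluded as well.
If $[i+3,i+5]$ were short, then $x_{i+2}=x_{i+3}$ would make $[i+2,i+4]$ short
too. Hence there are no short intervals at all.

It follows that the set $J=\{p\mid x_p=x_{p+1}\}$ contains no two consecutive
integers, so that the pairs $[p,p+1]$ with $p\in J$ are pairwise disjoint.
Suppose that $x\in A_k$ with $k\notin I$. Then $J$ contains $\bar I$ by (1), and
it contains $k$ and $k+2$ by \eqref{double}. In view of \eqref{twostep} we get
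$|J|\geq 2d+3$. Choose a generic $y\in A_k$ so close to $x$ that all the pairs
$[p,p+1]$ with $p\in J$ are clusters for $y$. The cluster $[k,k+3]$ is the union
of two of these pairs and is disjoint from the others, of which there are at
least $2d+1$. Now \eqref{bound} gives
\[
n-c_1(y)\;\geq\;3+(2d+1)\;=\;2d+4,
\]
again contrary to \eqref{cell}. This proves (2).
\end{proof}

\section{Spheres in canonical left cells}
\label{Section4}
Let $I=\{i_0<\cdots<i_d\}$ be admissible, and put
\begin{equation}
\label{Cj}
C_j=A_{i_j}\quad(0\leq j\leq d),\qquad C_{d+1}=\bigcup_{k\notin I}A_k .
\end{equation}
These closed sets cover $X$ by \eqref{cover}, and their intersection is empty by
Proposition~\ref{isolation}. In the cases considered below we exhibit points in
each of them. We denote the resulting map \eqref{Phi} by
$\Phi_I:X\rightarrow\Sigma^d$. It remains to find spheres to which
Lemma~\ref{criterion} applies.

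We describe a point $x\in E$ by its {\it gaps} $g_p=x_{p+1}-x_p$, where
$1\leq p\leq n-1$.

\begin{prop}[An essential hexagon]
\label{hexagon}
Let $d=1$, $n\geq9$ and $I=\{1,6\}$. Then $\Phi_I$ induces a surjection
$\pi_1(X)\rightarrow\mZ$.
\end{prop}

\begin{proof}
Let $z_{p,q,\ldots}$ denote the point whose gaps $g_p,g_q,\ldots$ are $0$ and
whose other gaps are $1$. Consider the closed polygon with the following six
sides. For each side we list blocks as in Lemma~\ref{convex}, omitting those
with one element, such that both end points lie in the corresponding convex set.
\[
\begin{array}{l|l|l|c}
\text{from}&\text{to}&\text{blocks}&\text{sheet}\\
\hline
z_{1,3,6,8}&z_{2,3}&[1,4],\ [6,7],\ [8,9]&A_1\\
z_{2,3}&z_{3,4}&[2,5],\ [6,7],\ [8,9]&A_2\\
z_{3,4}&z_{4,5}&[1,2],\ [3,6],\ [8,9]&A_3\\
z_{4,5}&z_{5,6}&[1,2],\ [4,7],\ [8,9]&A_4\\
z_{5,6}&z_{6,7}&[1,2],\ [3,4],\ [5,8]&A_5\\
z_{6,7}&z_{1,3,6,8}&[1,2],\ [3,4],\ [6,9]&A_6
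\end{array}
\]
By Lemma~\ref{convex}, each side lies in the sheet given in the last column. So
the first side lies in $C_0$, the next four lie in $C_2$, and the last one lies
in $C_1$. The claim follows from Lemma~\ref{criterion}.
\end{proof}

\begin{ex}
Let $n=9$, so that $\Gamma=\Gamma_{(4,3,1,1)}$. The hexagon starts and ends at
\[
z_{1,3,6,8}=(0,0,1,1,2,3,3,4,4).
\]
A small perturbation can turn the first four points into one cluster and the
last four points into two separate pairs. Another one does the opposite. Both
perturbations lie in $\Gamma$. Along the hexagon the cluster of size four travels
from the left end of the configuration to the right end, and at $z_{1,3,6,8}$ it
jumps back.
\end{ex}

\begin{prop}[Essential spheres]
\label{spheres}
Let $n\geq5d+8$, and let $\mathcal I$ be the set of admissible subsets of
$[1,n-7]$. There are continuous maps $f_I:\Sigma^d\rightarrow X$, for
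$I\in\mathcal I$, such that for all $I,I'\in\mathcal I$
\[
\deg(\Phi_{I'}\circ f_I)=
\begin{cases}
1&\text{if }I=I',\\
0&\text{if }I\neq I'.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $I=\{i_0<\cdots<i_d\}\in\mathcal I$ and put $i_{d+1}=n-3$. The $d+2$
intervals $[i_j,i_j+3]$ are pairwise disjoint. For $t\in\Sigma^d$ let $f_I(t)$ be
the point of $E$ with
\[
g_{i_j}=g_{i_j+2}=t_j\qquad(0\leq j\leq d+1)
\]
and with all other gaps equal to $1$.

Suppose that $t_j=0$, and choose $l$ with $t_l=1$. Take as blocks the interval
$[i_j,i_j+3]$, the $2d$ pairs $[i_p,i_p+1]$ and $[i_p+2,i_p+3]$ with $p\neq j,l$,
and the remaining single elements. The gaps inside the first block are $0,1,0$.
The gap inside each pair is at most $1$, and all gaps between blocks are equal
to $1$. By Lemma~\ref{convex} we have $f_I(t)\in A_{i_j}$. Since every
$t\in\Sigma^d$ has a zero entry, $f_I$ maps $\Sigma^d$ to $X$. Since
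$A_{i_{d+1}}\subseteq C_{d+1}$, it satisfies the hypothesis of
Lemma~\ref{criterion} for the covering \eqref{Cj}. Hence $\Phi_I\circ f_I$ has
degree $1$.

Now assume that $\Phi_{I'}\circ f_I$ has non-zero degree. Then it is surjective,
so some $x=f_I(t)$ satisfies $\Phi_{I'}(x)=(0,\ldots,0,1)$. This means that $x$
lies in $A_k$ for all $k\in I'$. By Proposition~\ref{isolation}(1), its gaps
$g_k$ and $g_{k+2}$ vanish for every $k\in I'$. On the other hand, a gap $g_p$ of
$f_I(t)$ with $p<n-3$ can vanish only if $p\in\bar I$. As $k+2\leq n-5$, both $k$
and $k+2$ lie in $\bar I$, and \eqref{twostep} gives $k\in I$. Therefore $I'=I$.
\end{proof}

By Proposition~\ref{spheres}, the maps $f_I$ and $\Phi_I$ induce homomorphisms
\[
\mZ^{\mathcal I}\longrightarrow H_d(X,\mZ)\longrightarrow\mZ^{\mathcal I}
\]
whose composition is the identity. Replacing $i_j$ by $i_j-4j$ identifies
$\mathcal I$ with the set of all subsets of $[1,n-4d-7]$ with $d+1$ elements.
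Together with Proposition~\ref{hexagon}, this proves Theorem~\ref{main1}.

\section{Pinched left cells in symmetric groups}
\label{Section5}
Fix $m\geq3$ and put $n=4m$. Let $r=r_1r_2\ldots r_{2m}$ be a word with $m$
letters $1$ and $m$ letters $2$ such that
\begin{itemize}
\item[(R1)] every proper non-empty initial segment of $r$ contains more $1$'s
than $2$'s;
\item[(R2)] $r$ begins with $1121$.
\end{itemize}
These are the words $112\,r'\,2$, where $r'$ is a Dyck word of length $2m-4$.
Their number is therefore the Catalan number $\frac1{m-1}\binom{2m-4}{m-2}$. For
$m=3$ the only such word is $112122$.

Let $R$ be the standard tableau of shape $(m,m)$ which has $i$ in row $r_i$. Let
$T$ be the standard tableau of shape $(2m,m,m)$ which has all odd numbers in its
first row and $2i$ in row $r_i+1$. By {\bf Fact 1},
\[
\Gamma=\{w\in S_n\mid Q(w)=T\}
\]
is a left cell, and different words $r$ give different left cells. For $m=3$ we
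obtain the tableau displayed in Theorem~\ref{main2}.

\subsection{The chambers at one vertex}
We study $|\Gamma|$ near the vertex
\[
U=\{2,4,\ldots,4m\}.
\]
Call the letters $1,\ldots,2m$ {\it small} and the letters $2m+1,\ldots,4m$
{\it large}. The chamber of $w$ contains $U$ if and only if $w$ has the small
letters in the even positions. Such permutations correspond to pairs
$u,v\in S_{2m}$ via
\[
\langle u,v\rangle=b_1a_1\,b_2a_2\,\ldots\,b_{2m}a_{2m},
\qquad b_i=2m+u(i),\quad a_i=v(i).
\]

\begin{lemma}
\label{twofamilies}
For $u,v\in S_{2m}$ the following holds.
\begin{enumerate}
\item $\langle u,e\rangle\in\Gamma$ if and only if $Q(u)=R$.
\item $\langle e,v\rangle\in\Gamma$ if and only if $Q(v)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $a_1<a_2<\cdots$. By induction, after the insertion of
$b_1a_1\ldots b_ia_i$ the first row is $a_1,\ldots,a_i$ and the other rows form
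the tableau $P(b_1\ldots b_i)$. Indeed, $b_{i+1}$ is appended to the first row
and is then bumped out of it by $a_{i+1}$. So the odd numbers lie in the first row
of the recording tableau, and $2i$ lies one row lower than $i$ does in $Q(u)$.

(2) Here $b_1<b_2<\cdots$. We claim that $P(b_1a_1\ldots b_ia_i)$ is obtained
from $P(a_1\ldots a_i)$ by adding $b_c$ at the bottom of the (possibly empty)
column $c$, for each $c\in[1,i]$. Assume this for some $i\geq 0$. The letter
$b_{i+1}$ is appended to the first row, where it forms column $i+1$. Suppose that
the insertion of $a_{i+1}$ into $P(a_1\ldots a_i)$ creates a box in row $p$ and
column $c$. In the larger tableau the insertion follows the same path until it
reaches this box, which is occupied by $b_c$. So $b_c$ is bumped into row $p+1$.
That row has length $c-1$, and each of its entries is either small or one of
$b_1,\ldots,b_{c-1}$. Hence $b_c$ is appended to it and is again at the bottom of
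column $c$. This proves the claim. It also shows that the odd numbers lie in the
first row of the recording tableau, and that $2i$ lies one row lower than $i$
does in $Q(v)$.
\end{proof}

We put
\[
\Gamma_0=\{\langle u,e\rangle\mid Q(u)=R\},\qquad
\Gamma_1=\{\langle e,v\rangle\mid Q(v)=R\}.
\]
Condition (R2) ensures that there is nothing in between these two families.

\begin{prop}[Dichotomy]
\label{dichotomy}
The set of elements of $\Gamma$ whose chamber contains $U$ is
$\Gamma_0\cup\Gamma_1$.
\end{prop}

\begin{proof}
Let $\langle u,v\rangle\in\Gamma$. By Lemma~\ref{twofamilies} it suffices to show
that $u=e$ or $v=e$. We know that each $b_i$ is appended to the first row, and
that the insertion of $a_i$ ends in row $r_i+1$. By (R2), the insertions of
$a_1,a_2,a_3,a_4$ end in the rows $2,2,3,2$.

After $b_1a_1b_2$ the rows are $(a_1,b_2)$ and $(b_1)$. If $a_2<a_1$, then $a_2$
would bump $a_1$, which would bump $b_1$ into the third row. So $a_1<a_2$, and
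$a_2$ bumps $b_2$. Since $b_2$ has to be appended to the second row, we have
$b_1<b_2$. After the insertion of $b_3$ the rows are therefore
\[
(a_1,a_2,b_3)\quad\text{and}\quad(b_1,b_2).
\]

{\it Case 1: $a_3>a_2$.} We show that $v=e$. Suppose that $a_1<\cdots<a_i$ and
$a_{i+1}<a_i$ for some $i\geq3$. Just before $a_{i+1}$ is inserted, the first row
is $(a_1,\ldots,a_i,b_{i+1})$. The second and third rows are non-empty and
contain only large letters. Now $a_{i+1}$ bumps a small letter. This bumps the
first entry of the second row, which in turn bumps the first entry of the third
row. So a fourth row is created, whereas $T$ has only three rows.

{\it Case 2: $a_3<a_2$.} We show that $u=e$. The letter $a_3$ bumps a small
letter, which bumps $b_1$. The rows become
\[
(\ast,\ast,b_3),\quad(\ast,b_2),\quad(b_1),
\]
where the stars stand for small letters. Suppose that the first row ends in $b_i$
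after the insertion of $a_i$, as it does for $i=3$. Then $b_{i+1}>b_i$, because
$b_{i+1}$ is appended to this row. Moreover, $a_{i+1}$ bumps $b_i$ or a letter to
the left of it, so the first row then ends in $b_{i+1}$. By induction,
$b_3<b_4<\cdots<b_{2m}$. Finally, $a_4$ bumps either a small letter or $b_3$. The
bumped letter is appended to the second row, so it is greater than $b_2$. Hence
it is $b_3$, and $b_2<b_3$. As $b_1<b_2$, we obtain $u=e$.
\end{proof}

Condition (R1) ensures that the two families touch only at $U$.

\begin{prop}[Separation]
\label{separation}
If $w\in\Gamma_0$ and $w'\in\Gamma_1$, then the chambers of $w$ and $w'$ have
only the vertex $U$ in common.
\end{prop}

\begin{proof}
Let $u\in S_{2m}$ with $Q(u)=R$. We first show that
\begin{equation}
\label{nocut}
u^{-1}([1,j])\neq[1,j]\qquad\text{for }0<j<2m .
\end{equation}
The maximal length of an increasing subsequence of $u(1)\ldots u(j)$ is the
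number of $1$'s in $r_1\ldots r_j$, and this exceeds $j/2$ by (R1). The word
$u(j+1)\ldots u(2m)$ has no decreasing subsequence of length three, so by
Schensted's theorem it has an increasing subsequence of length at least
$(2m-j)/2$. If $u$ preserved $[1,j]$, these two subsequences would combine to an
increasing subsequence of $u$ of length greater than $m$. This is impossible,
since the first row of $R$ has length $m$.

Now write $w=\langle u,e\rangle$ and $w'=\langle e,v\rangle$. Each chamber has
exactly one vertex of each cardinality. Let $0<j<2m$. The two vertices of
cardinality $j$ are
\[
\{2i\mid i\in[1,j]\}\quad\text{and}\quad\{2i\mid i\in v^{-1}([1,j])\},
\]
and the two vertices of cardinality $2m+j$ are
\[
U\cup\{2i-1\mid i\in u^{-1}([1,j])\}\quad\text{and}\quad
U\cup\{2i-1\mid i\in[1,j]\}.
\]
In both cases they are different, by \eqref{nocut} applied to $v$ and to $u$.
\end{proof}

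\subsection{The loop}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\Gamma_2=\Gamma\setminus(\Gamma_0\cup\Gamma_1)$, and for $j=0,1,2$ let $C_j$
be the union of the closed chambers of the elements of $\Gamma_j$. These
subcomplexes cover $|\Gamma|$. By Proposition~\ref{separation}, the intersection
$C_0\cap C_1$ is the single point $U$. By Proposition~\ref{dichotomy} this point
is not in $C_2$. So $C_0\cap C_1\cap C_2=\emptyset$.

By {\bf Fact 2} there is a sequence $w_0,\ldots,w_l$ in $\Gamma$ with
$w_0\in\Gamma_0$ and $w_l\in\Gamma_1$ in which consecutive chambers share a face
of codimension one. Choose it with $l$ minimal. Then $w_1,\ldots,w_{l-1}$ lie in
$\Gamma_2$, and $l\geq2$ by Proposition~\ref{separation}. Let $p$ be a common
point of the chambers of $w_0$ and $w_1$, and let $q$ be a common point of the
chambers of $w_{l-1}$ and $w_l$. We can go from $U$ to $p$ inside $C_0$, from $p$
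to $q$ inside $C_2$, and from $q$ back to $U$ inside $C_1$. By
Lemma~\ref{criterion}, the map $\Phi:|\Gamma|\rightarrow\Sigma^1$ sends this loop
to a generator of $\pi_1(\Sigma^1)$. We counted the possible words $r$ at the
beginning of the section, so the theorem is proved.
\end{proof}

\begin{ex}
For $m=3$ three chambers suffice. The permutations
\[
\begin{array}{lcrrrrrrrrrrrr}
w  &=&10&1&11&2&7&3&12&4&8&5&9&6\\
w' &=&7&4&8&5&9&1&10&6&11&2&12&3\\
w''&=&9&1&10&2&6&3&11&7&8&4&12&5
\end{array}
\]
all have the recording tableau of Theorem~\ref{main2}. They lie in $\Gamma_0$,
$\Gamma_1$ and $\Gamma_2$, respectively. Consider the triangle of the Coxeter
complex with vertices
\[
\{2\}\;\subset\;U\;\subset\;V=[1,12]\setminus\{11\}.
\]
Its edge from $\{2\}$ to $U$ lies in the chamber of $w$, its edge from $U$ to $V$
in the chamber of $w'$, and its edge from $V$ to $\{2\}$ in the chamber of $w''$.
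So the boundary of this triangle lies in $|\Gamma|$, and it has infinite order in
$H_1(|\Gamma|,\mZ)$.
\end{ex}

\section{What may remain of contractibility}
\label{Section6}
Each homology class found above is detected at points where several parts of a
cell meet along faces of codimension at least two. These points lie on the
boundary of $|\Gamma|$ in the ambient space, so they disappear if the polyhedron
is replaced by its interior. The interior of $|\Gamma|$ is connected exactly when
any two alcoves of $\Gamma$ are joined by a gallery in $\Gamma$. This suggests a
modification of Lusztig's problem, which our arguments do not decide.

{\bf Question.} Let $\Gamma$ be a left cell of a finite or affine Weyl group of
type $A$. Is the interior of $|\Gamma|$ contractible?

It would also be interesting to know the smallest rank in which a
non-contractible polyhedron $|\Gamma|$ occurs, and whether the homology of these
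polyhedra can have torsion.

\end{document}
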